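\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{corC}{Corollary~C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\diam}{diam}
\newcommand{\rdiam}{\operatorname{diam}^{*}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\simp}{\partial_{\triangle}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

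\begin{document}
\title[The diameter of the simplicial boundary]{The diameter of the simplicial boundary of a CAT(0) cube complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Hagen's paper on the simplicial boundary $\simp\X$ of a CAT(0) cube complex $\X$ compares the diameter of $\simp\X$ with those of the contact graph $\Gamma\X$ and the crossing graph $\Delta\X$. We show that its upper bound on $\diam(\simp\X)$ is false: there is a one-ended, essential complex of finite degree for which $\Delta\X$ has diameter 2 and $\simp\X$ is disconnected. We give short proofs of the assertions that do not depend on this bound, and replace the bound by an equality: for essential, strongly locally finite $\X$, the diameter of $\simp\X$ is the supremum of the diameters of the graphs obtained from $\Gamma\X$, or from $\Delta\X$, by deleting finitely many vertices. The proofs use only the nesting order on hyperplanes, which also yields a brief proof of the decomposition theorem underlying the definition of $\simp\X$.
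\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
By work of Sageev and Roller~\cite{Sag95,Rol98}, a CAT(0) cube complex $\X$ is determined by the way its halfspaces nest. Much of this information is carried by two graphs whose vertices are the hyperplanes. Two hyperplanes are adjacent in the \emph{crossing graph} $\Delta\X$ when they cross, and in the \emph{contact graph} $\Gamma\X$ when their carriers meet. Hagen proved that $\Gamma\X$ is always quasi-isometric to a tree~\cite{Hag14}, and introduced the \emph{simplicial boundary} $\simp\X$ in~\cite{Hag13} in order to decide when it is bounded. This paper concerns the question: \emph{What exactly does the diameter of $\simp\X$ say about these two graphs?}

The answer given in~\cite[Theorem~A]{Hag13} has four parts. In the first three, $\X$ is strongly locally finite, essential and one-ended; in the last, it is only strongly locally finite. The diameter of $\simp\X$ is that of its 1-skeleton.
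\begin{compactenum}[(i)]
\item $\diam(\Gamma\X)\leq\diam(\Delta\X)\leq\diam(\simp\X)$. Hence both graphs are bounded if $\simp\X$ is.
\item $\diam(\simp\X)\leq2(\diam(\Delta\X)-1)$. Hence $\simp\X$ is bounded if $\Delta\X$ is.
\item If $\X$ has finite degree and $\Gamma\X$ is bounded, then $\simp\X$ is bounded.
\item If $\Gamma\X$ is bounded, then each isolated 0-simplex of $\simp\X$ belongs to the boundary of a hyperplane.
\end{compactenum}

\emph{We do not prove this theorem as stated, because (ii) and (iii) are false.} We prove (i) and (iv) in full, give a counterexample to (ii) and (iii), and prove an exact formula that takes their place. No result of~\cite{Hag13} is assumed.

\vspace{2mm}
\textbf{The simplicial boundary.} The simplices of $\simp\X$ come from certain infinite sets of hyperplanes, called UBSs. Its definition rests on the decomposition of a UBS into minimal ones, proved in~\cite[Theorem~3.10]{Hag13}, corrected in infinite dimension in~\cite{Hag18}, and extended to median spaces by Fioravanti~\cite{Fio17}.

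We order the hyperplanes by nesting away from a base vertex. After finitely many elements are discarded, a UBS is well-quasi-ordered, so it has a minimal infinite initial segment, and that segment is a minimal UBS. Removing such segments one at a time proves the corrected decomposition theorem (Theorem~\ref{thm:decomposition}).

The order is the usual one on a pointed median graph~\cite{BC93}, and chains of halfspaces were used to study boundaries in~\cite{Gur06,Hag18,Fio17}. A finite pruning of UBSs similar to ours appears in~\cite{FFH23}. The order theory is classical: the descending chain condition on initial segments goes back to Higman~\cite{Hig52}, and infinite posets whose proper initial segments are finite are studied in~\cite{AP17}.

\vspace{2mm}
\textbf{Boundedness of $\Gamma\X$.} The boundary does not notice finitely many hyperplanes, while the diameters of the two graphs do. For a graph $\Theta$, we therefore define the \emph{robust diameter}
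\[\rdiam(\Theta)=\sup_{\cF}\,\diam(\Theta-\cF),\]
where $\cF$ runs over the finite sets of vertices, including $\emptyset$.

\begin{thmA}[Theorem~\ref{thm:isolated}, Theorem~\ref{thm:diameter}]
Let $\X$ be a strongly locally finite CAT(0) cube complex. If $\X$ is essential, then
\[\diam(\Gamma\X)\leq\diam(\Delta\X)\leq\diam(\simp\X)=\rdiam(\Gamma\X)=\rdiam(\Delta\X).\]
Whether or not $\X$ is essential, if $\Gamma\X$ is bounded, then every isolated 0-simplex of $\simp\X$ lies in the image of $\simp H$ for some hyperplane $H$.
\end{thmA}

Neither one-endedness nor finite degree is required. The lower bound on $\diam(\simp\X)$ follows the idea of~\cite[Lemma~4.9]{Hag13}. The rest comes from one observation, Lemma~\ref{lem:limit}: a sequence of hyperplanes leaving every finite set has a subsequence whose eventual predecessors form a UBS. This replaces the disc diagrams, the projection trichotomy, the visibility theorem and the pseudoproducts of~\cite{Hag13}.

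\vspace{2mm}
\textbf{Failure of the upper bound.} The robust diameter cannot be replaced by any function of the ordinary one.

\begin{thmB}[Example~\ref{exmp:hyperbolic}, Example~\ref{exmp:cone}]
There are essential, one-ended CAT(0) cube complexes $\X$ of finite degree with $\diam(\Gamma\X)\leq\diam(\Delta\X)=2$ for which $\simp\X$ is disconnected. There are also such complexes for which $\diam(\simp\X)$ is finite and arbitrarily large.
\end{thmB}

These complexes are obtained from planar ones by adding three hyperplanes, using Mulder's convex expansion~\cite{Mul78}. We know of no earlier source for Theorem~B or for the equalities in Theorem~A; the corrigendum~\cite{Hag18} leaves (ii) and (iii) unchanged in finite dimension. The proof of (ii) in~\cite{Hag13} uses the following property, which does not follow from its hypotheses (Remark~\ref{rem:gap}):
\begin{equation}\tag{$*$}\label{eq:star}
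\text{two disjoint hyperplanes with a common neighbor in $\Delta\X$ have infinitely many.}
\end{equation}
Assuming it restores the whole of the original statement.

\begin{corC}[Corollary~\ref{cor:star}]
If $\X$ satisfies~\eqref{eq:star}, then (ii) and (iii) hold, and in fact $\diam(\simp\X)=\diam(\Delta\X)$.
\end{corC}

\section{Preliminaries}\label{sec:prelim}
\subsection{CAT(0) cube complexes and contact graphs}
Throughout, $\X$ is a countable CAT(0) cube complex with at least one edge and no infinite family of pairwise-crossing hyperplanes. If $\X$ is also locally finite, it is \emph{strongly locally finite}. We write $\cW$ for the set of hyperplanes and $N(H)$ for the carrier of $H$. Distances are measured in the 1-skeleton, and halfspaces and carriers are regarded as sets of vertices. We use the following standard facts~\cite{Sag95,Rol98,Che00}.
\begin{compactitem}
\item The 1-skeleta of CAT(0) cube complexes are exactly the median graphs. The halfspaces are the sets $\{z:d(z,x)<d(z,y)\}$ with $x,y$ adjacent.
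\item Halfspaces and carriers are convex. A shortest path from a vertex to a convex set crosses exactly the hyperplanes that separate the two.
\item Distinct hyperplanes $H,K$ cross if and only if each halfspace of $H$ meets each halfspace of $K$. Otherwise they are \emph{disjoint}, and $N(K)$ is contained in one halfspace of $H$, in which $K$ is said to \emph{lie}.
\item Two edges at a vertex span a square if and only if their hyperplanes cross. A family of $k$ pairwise-crossing hyperplanes is dual to a $k$-cube.
\end{compactitem}

A hyperplane \emph{separates} two others if they lie in opposite halfspaces. A \emph{facing triple} consists of three pairwise-disjoint hyperplanes, none separating the other two. The complex is \emph{essential} if every halfspace contains vertices arbitrarily far from its complement. Points in different components of a graph are at distance $\infty$, and ``almost all'' means ``all but finitely many''.

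\subsection{Ordering the hyperplanes}
Fix a base vertex $x_0$. Let $H^-$ be the halfspace of $H$ containing $x_0$, and let $H^+$ be the other. Write $H<K$, and say that $H$ is \emph{below} $K$, if $K^+\subsetneq H^+$. Equivalently, $N(K)\subseteq H^+$. Call $H$ and $K$ \emph{compatible} if $H^+\cap K^+\neq\emptyset$, and call a set of hyperplanes compatible if its elements are pairwise so. Each of two incompatible hyperplanes lies in the negative halfspace of the other. An \emph{initial segment} of $\cV\subseteq\cW$ is a subset containing every element of $\cV$ that is below one of its own.

\begin{lem}\label{lem:order}
The order has the following properties.
\begin{compactenum}
\item Each hyperplane has finitely many predecessors.
\item Distinct hyperplanes are compatible if and only if they cross or are comparable. If $H,K$ are compatible, then so are any $H'\leq H$ and $K'\leq K$.
\item If $A,C$ are compatible, then $B$ separates them if and only if $A<B<C$ or $C<B<A$. In that case, any hyperplane crossing $A$ and $C$ crosses $B$.
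\item A sequence of distinct hyperplanes with no facing triple has an increasing subsequence.
\end{compactenum}
\end{lem}

\begin{proof}
The predecessors of $H$ separate $x_0$ from $N(H)$, which gives (1). Assertion (2) follows from the definitions, since $x_0\in H^-\cap K^-$.

For (3), suppose that $A$ lies in $B^-$ and $C$ in $B^+$. Then $B<C$, so $A$ is compatible with $B$. It neither crosses $B$ nor is above it, so $A<B$. The converse is immediate. A hyperplane crossing $A$ and $C$ is distinct from $B$, and its carrier meets both sides of $B$, so it crosses $B$.

For (4), Ramsey's theorem gives a subsequence whose terms are pairwise crossing, pairwise incompatible, or pairwise comparable. The first case is excluded by our standing assumption, and the second would give a facing triple. In the third, (1) lets us extract an increasing subsequence.
\end{proof}

\section{The simplicial boundary}\label{sec:boundary}
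\subsection{Unidirectional boundary sets}
The following notions are from~\cite{Hag13}. They do not involve the base vertex.

\begin{defn}[UBS, almost-equivalent, minimal]
A set $\cV\subseteq\cW$ is \emph{inseparable} if it contains every hyperplane separating two of its elements. It is \emph{unidirectional} if none of its elements has infinitely many others lying on each side. A \emph{UBS} is an infinite, inseparable, unidirectional set with no facing triple. Two UBSs are \emph{almost-equivalent} if they differ in finitely many hyperplanes. A UBS is \emph{minimal} if it is almost-equivalent to each UBS that it contains.
\end{defn}

An infinite intersection of two UBSs is a UBS. Hence \emph{two minimal UBSs with infinite intersection are almost-equivalent.}

By Lemma~\ref{lem:order}.(3), a compatible set is inseparable exactly when it contains every $B$ with $A<B<C$ for two of its elements $A,C$. This applies to any compatible initial segment of $\cW$. It also applies to an initial segment of a compatible inseparable set, and to the complement of that segment in the set.

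\begin{lem}\label{lem:compatible}
Every infinite, compatible, inseparable set is a UBS. Conversely, every UBS contains a compatible UBS with finite complement.
\end{lem}

\begin{proof}
In a compatible set, three pairwise-disjoint hyperplanes are totally ordered, so the middle one separates the others. The elements lying on the negative side of an element $H$ are predecessors of $H$, so they are finite in number. This proves the first claim.

Given a UBS $\cV$, let $\cV'$ be the set of elements that are below infinitely many elements of $\cV$. If $\cV-\cV'$ were infinite, it would contain an increasing sequence, whose first term would belong to $\cV'$. So $\cV-\cV'$ is finite. If $H,K\in\cV'$ were incompatible, then the successors of $H$ would lie in $H^+$ and those of $K$ in $H^-$, against unidirectionality. So $\cV'$ is compatible. Finally, a hyperplane separating two elements of $\cV'$ belongs to $\cV$ and is below one of them, so it belongs to $\cV'$.
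\end{proof}

\begin{defn}[Direction]
A \emph{direction} is an infinite inseparable set $\cD$, each element of which is below almost all elements of $\cD$.
\end{defn}

\begin{lem}\label{lem:direction}
Every direction is a minimal UBS, and every compatible UBS has an initial segment that is a direction. Hence every minimal UBS is almost-equivalent to a direction.
\end{lem}

\begin{proof}
Any two elements of a direction $\cD$ have a common upper bound, so $\cD$ is compatible and is a UBS. Let $\cU\subseteq\cD$ be a UBS and let $H\in\cU$. Almost all $K\in\cD$ are above $H$. Each such $K$ is below some element of the infinite set $\cU$, and so belongs to $\cU$. Thus $\cD$ is minimal.

Now let $\cV$ be a compatible UBS. It has no infinite sequence $\cD_1\supsetneq\cD_2\supsetneq\cdots$ of initial segments. Indeed, choosing $H_n\in\cD_n-\cD_{n+1}$, Lemma~\ref{lem:order}.(4) would give $m<n$ with $H_m<H_n\in\cD_{m+1}$, forcing $H_m\in\cD_{m+1}$. So $\cV$ has an infinite initial segment $\cD$ that is minimal under inclusion. For $H\in\cD$, the set $\{K\in\cD:H\not\leq K\}$ is a smaller initial segment, and is therefore finite. Hence $\cD$ is a direction. The last claim follows from Lemma~\ref{lem:compatible}.
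\end{proof}

We can now prove the decomposition theorem in the corrected form of~\cite{Hag18}, with the pieces well-ordered in all dimensions.

\begin{thm}\label{thm:decomposition}
Every UBS is almost-equivalent to a UBS $\bigsqcup_{\alpha<\kappa}\cD_\alpha$, where $\kappa$ is a countable ordinal, each $\cD_\alpha$ is a minimal UBS, and each element of $\cD_\beta$ crosses almost all elements of $\cD_\alpha$ whenever $\alpha<\beta$.

If $\dim\X<\infty$, then $\kappa\leq\dim\X$, and any almost-equivalent disjoint union of minimal UBSs has the same pieces, up to order and almost-equivalence.
\end{thm}

\begin{proof}
We may assume that the given UBS $\cV$ is compatible. Suppose that $\cD_\alpha$ has been defined for all $\alpha<\beta$, and that the union $\cU$ of these sets is an initial segment of $\cV$. If $\cV-\cU$ is finite, stop. Otherwise $\cV-\cU$ is a compatible UBS, and we let $\cD_\beta$ be an initial segment of it that is a direction. Then $\cU\cup\cD_\beta$ is again an initial segment of $\cV$. Since $\cV$ is countable, the process stops at a countable ordinal $\kappa$, and the final union is a UBS. An element of $\cD_\beta$ is below no element of $\cU$ and above only finitely many. By compatibility, it crosses all the others.

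Given finitely many pieces, choose one hyperplane from each, in decreasing order of index, so that it crosses those already chosen. This shows that $\kappa\leq\dim\X$ when $\dim\X<\infty$. In that case, each piece of a second decomposition has infinite intersection with some $\cD_\alpha$, and so is almost-equivalent to it. Disjoint pieces give different $\alpha$. The second decomposition is therefore finite, and by symmetry every $\alpha$ occurs.
\end{proof}

\subsection{Simplices at infinity}
In~\cite{Hag13}, a UBS determines a simplex whose vertices are its minimal pieces. We need only the 1-skeleton of the resulting complex, which makes sense in any dimension.

\begin{defn}[Simplicial boundary]
A \emph{0-simplex} of $\simp\X$ is an almost-equivalence class of minimal UBSs. Distinct 0-simplices are \emph{adjacent} if they lie in a common simplex, that is, if some UBS contains a representative of each. We write $\diam(\simp\X)$ for the diameter of this graph, and call a 0-simplex \emph{isolated} if it has no neighbor.
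\end{defn}

The hyperplanes of a hyperplane $H$ are the traces of those crossing $H$, with the same crossing and separation relations. Thus a 0-simplex lies in the image of $\simp H\to\simp\X$ when it has a representative whose elements all cross $H$.

\begin{lem}\label{lem:edges}
Let $\cD,\cE$ be directions representing distinct 0-simplices $u,v$.
\begin{compactenum}
\item If $\cD\cup\cE$ is compatible, then $u$ and $v$ are adjacent.
\item If $u$ and $v$ are adjacent then, after possibly exchanging $\cD$ and $\cE$, almost every element of $\cE$ crosses almost all elements of $\cD$.
\end{compactenum}
\end{lem}

\begin{proof}
In (1), the initial segment of $\cW$ generated by $\cD\cup\cE$ is compatible, and so is a UBS containing both sets.

In (2), Lemma~\ref{lem:compatible} gives a compatible set containing almost all of $\cD\cup\cE$. Every element of $\cD\cup\cE$ is below an element of that set, so $\cD\cup\cE$ is compatible.

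Suppose that every element of each of $\cD,\cE$ is below some element of the other, and fix $K\in\cE$. Then almost every $H\in\cD$ is above $K$. Each such $H$ is also below an element of $\cE$, so it belongs to $\cE$. This gives $u=v$, a contradiction.

We may therefore assume that some $K\in\cE$ is below no element of $\cD$. The same is then true of every $K'\in\cE$ above $K$. Such a $K'$ has finitely many predecessors, so it crosses almost all elements of $\cD$.
\end{proof}

\section{Bounded contact graphs}\label{sec:bounded}
This section proves Theorem~A. We pass from the graphs to the boundary by the following application of K\"onig's lemma.

\begin{lem}[Limits of hyperplanes]\label{lem:limit}
Let $\X$ be strongly locally finite, and let $(H_n)$ be a sequence in which each hyperplane occurs only finitely often. After passing to a subsequence, the set
\[\cL=\{K\in\cW: K<H_n\text{ for almost all }n\}\]
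is a compatible UBS, and so contains a direction. This remains true for any further subsequence.
\end{lem}

\begin{proof}
The set $\cL$ is an initial segment of $\cW$, and is compatible since any two of its elements are below a common $H_n$. We need only make it infinite. Let $\gamma_n$ be a shortest path from $x_0$ to $N(H_n)$. A ball meets finitely many carriers, so the lengths of the $\gamma_n$ tend to infinity. By local finiteness, a subsequence converges to a geodesic ray. Each hyperplane crossing this ray crosses almost all $\gamma_n$ in the subsequence, and so belongs to $\cL$. Passing to a further subsequence can only enlarge $\cL$.
\end{proof}

\subsection{Isolated 0-simplices}
We begin with assertion (iv).

\begin{thm}\label{thm:isolated}
Let $\X$ be strongly locally finite, with $\Gamma\X$ bounded. Then every isolated 0-simplex $v$ of $\simp\X$ lies in the image of $\simp H$ for some hyperplane $H$.
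\end{thm}

\begin{proof}
Let $\cD$ be a direction representing $v$.

\textbf{Finding transversals:} We claim that there is $A\in\cD$ such that, for every $B\in\cD$ above $A$, some hyperplane crosses both $A$ and $B$. If not, there is a sequence $A_0<A_1<\cdots$ in $\cD$ such that no hyperplane crosses two consecutive terms. By Lemma~\ref{lem:order}.(3), no hyperplane crosses any two terms. For $0<i<n$, a path from $A_0$ to $A_n$ in $\Gamma\X$ has a vertex that equals or crosses $A_i$, since otherwise all of its carriers would be on one side of $A_i$. One vertex serves at most one $i$, so the path has at least $n-1$ vertices. This contradicts boundedness of $\Gamma\X$.

Choose $A<B_1<B_2<\cdots$ in $\cD$, and let $H_n$ cross $A$ and $B_n$. Each element of $\cD$ is below almost all $B_n$.

\textbf{Taking a limit:} If some $H$ equals $H_n$ for infinitely many $n$, then $H$ crosses every element of $\{B\in\cD:A<B\}$, by Lemma~\ref{lem:order}.(3). This set represents $v$, so we are done.

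Otherwise, take $\cL$ as in Lemma~\ref{lem:limit}. Given $K\in\cL$ and $B\in\cD$, there is $n$ with $K<H_n$ and $B<B_n$. Since $H_n$ crosses $B_n$, the hyperplanes $K$ and $B$ are compatible. Hence $\cL\cup\cD$ is compatible. Since $A$ crosses every $H_n$, the set $\cL$ contains neither $A$ nor anything above it, so $\cL\cap\cD$ is finite. By Lemma~\ref{lem:edges}.(1), a direction in $\cL$ represents a neighbor of $v$, a contradiction.
\end{proof}

\subsection{Relating $\Gamma\X$, $\Delta\X$ and $\simp\X$}
The next theorem contains assertion (i).

\begin{thm}\label{thm:diameter}
Let $\X$ be strongly locally finite and essential. Then
\[\diam(\Gamma\X)\leq\diam(\Delta\X)\leq\diam(\simp\X)=\rdiam(\Gamma\X)=\rdiam(\Delta\X).\]
\end{thm}

\begin{proof}
Since $\Delta\X$ is a spanning subgraph of $\Gamma\X$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} below give
\[\diam(\simp\X)\leq\rdiam(\Gamma\X)\leq\rdiam(\Delta\X)\leq\diam(\simp\X).\]
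The remaining inequalities follow by taking $\cF=\emptyset$.
\end{proof}

\begin{lem}\label{lem:upper}
If $\X$ is strongly locally finite, then $\diam(\simp\X)\leq\rdiam(\Gamma\X)$.
\end{lem}

\begin{proof}
Suppose that $k=\rdiam(\Gamma\X)$ is finite, and let $\cD,\cE$ be directions representing distinct 0-simplices. Note that $k\geq1$. Write $\cW$ as an increasing union of finite sets $\cF_n$. For each $n$, choose a path $H_n^0,\dots,H_n^k$ in $\Gamma\X-\cF_n$ from an element of $\cD$ to an element of $\cE$, allowing consecutive terms to coincide. Apply Lemma~\ref{lem:limit} to the sequences $(H_n^i)_n$ in turn, obtaining sets $\cL_0,\dots,\cL_k$ along a common subsequence. By the definition of a direction, $\cD\subseteq\cL_0$ and $\cE\subseteq\cL_k$.

If $K\in\cL_i$ and $K'\in\cL_{i+1}$, then for large $n$ the set $K^+\cap(K')^+$ contains $N(H_n^i)\cap N(H_n^{i+1})$, which is nonempty. So $\cL_i\cup\cL_{i+1}$ is compatible. Choose directions $\cD_i\subseteq\cL_i$, with $\cD_0=\cD$ and $\cD_k=\cE$. By Lemma~\ref{lem:edges}.(1), consecutive ones represent equal or adjacent 0-simplices.
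\end{proof}

\begin{lem}\label{lem:lower}
If $\X$ is essential, then $\simp\X$ has at least two 0-simplices, and $\rdiam(\Delta\X)\leq\diam(\simp\X)$.
\end{lem}

\begin{proof}
For any base vertex, every hyperplane $H$ has a successor: take a hyperplane separating $N(H)$ from a vertex of $H^+-N(H)$. So there is a sequence $H<C_1<C_2<\cdots$. The set $\{K:H<K\leq C_n\text{ for some }n\}$ is a compatible UBS, and hence contains a direction whose elements are all above $H$.

Let $\cF\subset\cW$ be finite and let $U,V\notin\cF$ be disjoint hyperplanes. Such pairs exist by the previous paragraph. Place $x_0$ between them, so that they are incompatible. Directions above $U$ and above $V$ are then disjoint, and represent distinct 0-simplices $u,v$. In particular $\diam(\simp\X)\geq1$, which takes care of crossing pairs in $\Delta\X-\cF$. It remains to show that a path $u=u_0,\dots,u_k=v$ in $\simp\X$ yields a path of length at most $k$ from $U$ to $V$ in $\Delta\X-\cF$.

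\textbf{Realizing the path:} Represent $u_i$ by a direction $\cD_i$, using the above directions for $u$ and $v$. Discard finitely many elements from each $\cD_i$, including those in $\cF$. By Lemma~\ref{lem:edges}.(2), we can do this and orient each edge of the path so that every element of the set at its tail crosses almost all elements of the set at its head. An oriented path has no directed cycle, so we can choose $S_i\in\cD_i$ one at a time, always treating the tail of an edge before its head. Each choice has to avoid only finitely many hyperplanes. We obtain a path $S_0,\dots,S_k$ in $\Delta\X-\cF$ with $U<S_0$ and $V<S_k$.

\textbf{Moving the endpoints:} Let $i$ be the last index with $U\leq S_i$. Then $i<k$, since $S_k$ is incompatible with $U$. As $S_{i+1}$ crosses $S_i$, it is compatible with $U$ and is not below $U$. By the choice of $i$, it therefore crosses $U$. So $U,S_{i+1},\dots,S_k$ is a path. The same argument at the other end gives a path from $U$ to $V$ of length at most $k$.
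\end{proof}

\begin{cor}\label{cor:star}
Let $\X$ be strongly locally finite and essential, and suppose that~\eqref{eq:star} holds. Then
\[\diam(\simp\X)=\diam(\Delta\X)\leq2(\diam(\Delta\X)-1).\]
If $\X$ is also one-ended and has finite degree $d$, then $\diam(\simp\X)\leq(d-1)\diam(\Gamma\X)$.
\end{cor}

\begin{proof}
Let $\cF$ be finite, and consider a geodesic of $\Delta\X$ with endpoints outside $\cF$. The two neighbors of an interior vertex are disjoint, so~\eqref{eq:star} lets us replace that vertex by one outside $\cF$. The result is still a geodesic. Treating each interior vertex in turn shows that $\rdiam(\Delta\X)=\diam(\Delta\X)$. The first claim now follows from Theorem~\ref{thm:diameter}, since $\diam(\Delta\X)\geq2$.

The second uses the comparison of~\cite[Lemma~4.11]{Hag13}, which can be seen as follows. For a vertex $x$, each component of $\X-\{x\}$ contains a halfspace, and so is unbounded. By one-endedness, $\X-\{x\}$ is connected. Since $\X$ is simply connected, the link of $x$ is connected too. A path in the link gives a path in $\Delta\X$, so hyperplanes whose carriers contain $x$ are at distance at most $d-1$ in $\Delta\X$.
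\end{proof}

\section{Bounded crossing graphs with unbounded boundary}\label{sec:examples}
We now prove Theorem~B.

\subsection{Adding three hyperplanes}
The following construction is a threefold convex expansion in the sense of~\cite{Mul78}. We verify its properties directly.

\begin{prop}\label{prop:expansion}
Let $\Y$ be an essential CAT(0) cube complex of finite degree, with six pairwise-disjoint halfspaces $\fa_1,\fb_1,\fa_2,\fb_2,\fa_3,\fb_3$. Then there is an essential CAT(0) cube complex $\X$ of finite degree, quasi-isometric to $\Y$, with hyperplanes $W_1,W_2,W_3$ such that:
\begin{compactenum}
\item $\Delta\X-\{W_1,W_2,W_3\}\cong\Delta\Y$;
\item every hyperplane of $\X$ crosses at least two of the $W_i$.
\end{compactenum}
Consequently, $\diam(\Gamma\X)\leq\diam(\Delta\X)=2$.
\end{prop}

\begin{proof}
No edge of $\Y$ meets two of the six halfspaces, for those two would then be complementary, leaving no room for the others. In the median graph $P=\Y^{(1)}\times\{0,1\}^3$, let $S$ be the set of vertices $(y,t)$ such that, for each $i$,
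\[y\in\fa_i\Rightarrow t_i=0\qquad\text{and}\qquad y\in\fb_i\Rightarrow t_i=1.\]

\textbf{The complex $\X$:} If the median of three vertices of $\Y$ lies in a halfspace, then so do two of the three. Hence $S$ is closed under medians.

Let $(y,t),(y',t')\in S$, and let $\gamma$ be a geodesic from $y$ to $y'$. If $t_i=t_i'=0$, then $\gamma$ avoids $\fb_i$, by convexity. If $t_i=0$ and $t_i'=1$, then $\gamma$ meets $\fa_i$ in a proper initial subpath and $\fb_i$ in a proper terminal subpath, either of which may be empty. No edge joins $\fa_i$ to $\fb_i$, so some vertex of $\gamma$ lies between these subpaths, and we can change $t_i$ there. The other two cases are symmetric. Thus $\gamma$ lifts to a geodesic of $P$ in $S$ joining the given vertices.

So $S$ spans an isometric, median-closed subgraph of $P$. This is a median graph of finite degree, and we let $\X$ be its cube complex. The projection $S\to\Y^{(0)}$ is onto and changes distances by at most 3.

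\textbf{Hyperplanes:} Since $S$ is isometrically embedded, the halfspaces of $\X$ are the traces of those of $P$. So the hyperplanes of $\X$ are those of $\Y$, together with a hyperplane $W_i$ for each coordinate $t_i$. Surjectivity of the projection gives (1). Every halfspace of $\X$ contains the preimage of a halfspace of $\Y$: for the two sides of $W_i$, take $\fa_i$ and $\fb_i$. Hence $\X$ is essential.

\textbf{Crossings:} An edge leaving $\fa_1$ ends at a vertex $y$ outside all six halfspaces. Then $\{y\}\times\{0,1\}^3\subseteq S$, so the $W_i$ pairwise cross. Now let $H$ be a hyperplane of $\Y$, dual to an edge $e$. This edge avoids $\fa_i\cup\fb_i$ for at least two indices $i$, and the remaining coordinate has a value permitted at both ends of $e$. So $\X$ contains a 3-cube dual to $H$ and two of the $W_i$, which proves (2).

By (2), any two hyperplanes cross a common $W_i$. Since $\X$ has disjoint hyperplanes, $\diam(\Delta\X)=2$.
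\end{proof}

\subsection{Two examples}
Suppose that some vertex of $\Y$ has as its link a cycle of length at least 12. Then we can choose six edges at that vertex, no two of which span a square. The halfspaces into which they lead are pairwise disjoint, as the proposition requires.

\begin{exmp}[Disconnected boundary]\label{exmp:hyperbolic}
Tile $\mathbb H^2$ by regular right-angled 12-gons, and let $\Y$ be the dual square complex. Its links are 12-cycles, so it is CAT(0). It is essential and quasi-isometric to $\mathbb H^2$. Its hyperplanes are the lines of the tiling, and two of them cross when they are perpendicular. Distinct lines in $\mathbb H^2$ have at most one common perpendicular, so $\Delta\Y$ contains no 4-cycle.

Let $\X$ be given by Proposition~\ref{prop:expansion}. It is essential and one-ended, has finite degree (hence finite dimension), and satisfies $\diam(\Delta\X)=2$. Assertion (ii) would give $\diam(\simp\X)\leq2$, and (iii) would make $\simp\X$ bounded.

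However, by Lemma~\ref{lem:edges}.(2), an edge of $\simp\X$ would produce a 4-cycle in $\Delta\X$ avoiding the $W_i$, and hence a 4-cycle in $\Delta\Y$. So $\simp\X$ has no edges. By Lemma~\ref{lem:lower}, it has at least two 0-simplices. It is therefore disconnected, and both (ii) and (iii) fail.
\end{exmp}

\begin{exmp}[Connected boundary of large diameter]\label{exmp:cone}
For $n\geq12$, let $\Y$ consist of $n$ square-tiled quarter-planes, glued cyclically along their bounding rays. This complex is CAT(0), essential and one-ended. The graph $\Delta\Y$ is obtained from an $n$-cycle by replacing each vertex with an infinite independent set and each edge with a complete bipartite graph. So $\Delta\Y-\cF$ has diameter $\lfloor n/2\rfloor$ for every finite $\cF$.

Apply Proposition~\ref{prop:expansion} using six edges at the central vertex. Each $W_i$ crosses infinitely many hyperplanes, namely those dual to edges of an unused ray. Hence
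\[\lfloor n/2\rfloor\leq\rdiam(\Delta\X)\leq\lfloor n/2\rfloor+2.\]
By Theorem~\ref{thm:diameter}, $\simp\X$ is connected and has diameter at least $\lfloor n/2\rfloor$, although $\diam(\Delta\X)=2$.
\end{exmp}

\begin{rem}[The step that fails]\label{rem:gap}
The last paragraph of the proof of~\cite[Lemma~4.8]{Hag13} considers two disjoint hyperplanes with a common neighbor in $\Delta\X$. It asserts that deleting them and their common neighbors disconnects $\Delta\X$, and concludes from one-endedness that there are infinitely many common neighbors. This conclusion is~\eqref{eq:star}. In Example~\ref{exmp:hyperbolic}, any two hyperplanes coming from $\Y$ have at least one common neighbor and at most four.
\end{rem}

\end{document}
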